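\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\ep}{\varepsilon}
\newcommand{\EE}{{\mathbb{E}}}
\newcommand{\CC}{{\mathbf C}}
\newcommand{\RR}{{\mathbf R}}
\newcommand{\QQ}{{\mathbf Q}}
\newcommand{\GG}{{\mathbf G}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calQ}{{\mathcal Q}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calD}{{\mathcal D}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\op}{\operatorname}
\newcommand{\Sym}{\op{Sym}}
\newcommand{\Ker}{\op{Ker}}
\newcommand{\tr}{\op{tr}}
\newcommand{\vol}{\op{vol}}
\newcommand{\Eff}{\overline{\op{Eff}}}
\newcommand{\p}{\partial}
\newcommand{\pb}{\overline{\partial}}
\newcommand{\ol}{\overline}
\newcommand{\tp}{{}^t}
\def\mm{\overline{\mathcal{M}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
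\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Isoperiodic forms and the effective cone of the Hodge bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study effective divisors on the projective bundle $\PP(\EE)$ of rank one quotients of the Hodge bundle over $\mm_g$. We show that its pseudoeffective cone is not polyhedral for any $g\geq 2$: the tautological class spans an extremal ray at which other extremal rays accumulate. The same holds for the Grassmannian of rank two quotients when $g\geq 3$, hence for the space of projectivized abelian differentials in genus $2$ and $3$. The main step is to prove, via the isoperiodic foliation, that the Hodge metric is up to scale the only semipositive singular metric on the tautological line bundle.
\end{abstract}
\maketitle

\section*{Introduction}

The Hodge bundle $\EE$ over the moduli space $\mm_g$ of stable complex curves has fiber $H^0(C,K_C)$ over a curve $C$. For $1\leq r<g$, let $\GG_{g,r}$ be the coarse space of the Grassmann bundle of rank $r$ quotients of $\EE$, and let $\eta$ be the first Chern class of the universal quotient. The N\'eron-Severi space of $\GG_{g,r}$ is spanned by $\eta$, the Hodge class $\lambda$ and the boundary classes $\delta_0,\ldots,\delta_{\lfloor g/2\rfloor}$. Two of these spaces are projective bundles. The fibers of $\PP_g:=\GG_{g,1}=\PP(\EE)$ are the ambient spaces of canonical curves, and effective divisors on $\PP_g$ are cut out by \emph{Teichm\"uller modular forms} of weight $(j,k)$, that is, by sections of $\Sym^j\EE\otimes(\det\EE)^{\otimes k}$. The dual bundle $\PP_g^{\vee}:=\GG_{g,g-1}$ parameterizes stable differentials up to scale.

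Classes of geometric divisors on these bundles have been computed by Korotkin and Zograf \cite{KZ}, Chen \cite{Ch}, Gheorghita \cite{Gh}, and van der Geer and Kouvidakis \cite{GK}, and some of them are known to be extremal. It is natural to ask whether finitely many classes generate the whole pseudoeffective cone. For moduli spaces of pointed curves the answer is often negative, see \cite{CC} in genus one, \cite{CLTU} in genus zero, and \cite{Mul} for $\mm_{g,n}$ with $g,n\geq 2$. For the projectivized Hodge bundle, to our knowledge, the question has not been decided in any genus. We answer it for $\PP_g$:

\begin{thm}\label{main1}
For every $g\geq 2$ the pseudoeffective cone $\Eff(\PP_g)$ is not polyhedral. The class $\eta$ spans an extremal ray which contains no non-zero effective divisor and is a limit of other extremal rays.
\end{thm}

Failure of finite generation is a weaker property, which Grundh had observed for vector-valued Siegel modular forms of degree two, see \cite{vdG}. Our argument applies to one more Grassmannian:

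\begin{thm}\label{main2}
For every $g\geq 3$ the conclusions of Theorem \ref{main1} hold for $\GG_{g,2}$.
\end{thm}

Since $\PP_2^{\vee}=\GG_{2,1}$ and $\PP_3^{\vee}=\GG_{3,2}$, we obtain:

\begin{cor}
For $g=2,3$ the space $\PP_g^{\vee}$ of projectivized stable differentials has a non-polyhedral pseudoeffective cone.
\end{cor}

For $r\geq 3$ the class $\eta$ is big, see Remark \ref{big}. We thus do not settle the question for $\PP_g^{\vee}$ when $g\geq 4$, nor for $\mm_g$ itself.

\vskip 3pt
Both theorems can be seen in the three-dimensional slice spanned by $\eta$, $\lambda$ and $\delta_0$. For $\ep>0$ we define the threshold
$$t(\ep):=\sup\left\{t\in\RR:\ \eta+\ep\lambda-t\delta_0\in\Eff(\GG_{g,r})\right\}.$$
On a polyhedral cone this function would be piecewise linear. We set $e:=2g-3$ if $r=1$, and $e:=g-2$ if $r=2$.

\begin{thm}\label{threshold}
Let $r\in\{1,2\}$ and $g>r$. Then $\lim_{\ep\to 0}t(\ep)=0$. Furthermore, there is a constant $c>0$ such that $\eta+\ep\lambda-c\,\ep^{e/(e+1)}\delta_0$ is big for all small $\ep>0$. In particular $t(\ep)/\ep\to\infty$ as $\ep\to 0$.
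\end{thm}

We do not claim that the exponent is optimal. Recall that a scalar modular form of weight $k$ vanishing to order $b$ along $\Delta_0$ satisfies $k\geq \frac{60}{g+4}\,b$, see \cite{Pa}, and that the slope of $\mm_g$ has order $(\log g)^{-2}$ by the work of Bakker and Grushevsky \cite{BG}. For vector-valued forms the case $r=1$ of Theorem \ref{threshold} shows that no such bound exists, even in a fixed genus:

\begin{cor}
Fix $g\geq 2$. There are non-zero Teichm\"uller modular forms of weight $(j,k)$ vanishing to order $b>0$ along $\Delta_0$, with $k/b$ arbitrarily small. On the other hand, $b/j\to 0$ along any sequence of non-zero forms for which $k/j\to 0$.
\end{cor}

The lower bound in Theorem \ref{threshold} comes from Mumford's relation on $\mm_g$, together with a count of conditions along the boundary going back to Tai \cite{Tai}, see also \cite{BG}. The upper bound follows from a rigidity statement. Let $M$ be a smooth projective variety carrying a family of stable curves whose moduli map to $\mm_g$ is surjective and generically finite, and let $X\to M$ be the Grassmann bundle of rank $r$ quotients of $\EE$.

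\begin{thm}\label{rigid}
Let $r\in\{1,2\}$ and $g>r$. The class $\eta$ contains exactly one closed positive $(1,1)$-current on $X$, namely the curvature current of the Hodge metric. All its Lelong numbers vanish.
\end{thm}

Nef classes with a unique positive representative are familiar from holomorphic dynamics on $K3$ surfaces and hyperk\"ahler manifolds, see \cite{Ca} and \cite{SSV}. To prove Theorem \ref{rigid} we use the foliation of $X$ along which the Hodge metric is flat. It plays the role usually taken by a covering family of algebraic curves of degree zero. For $r=1$ it is the isoperiodic foliation of \cite{Mc} and \cite{CDF}, transported from $\PP_g^{\vee}$ to $\PP_g$ by taking orthogonal complements. After this transport the leaves are still complex, but the foliation is no longer holomorphic. We show that the difference of two potentials is constant along the leaves, and then that it is also killed by the antiholomorphic derivatives of vector fields tangent to the leaves. These derivatives form the twist tensor of a Monge-Amp\`ere foliation, in the sense of Bedford, Kalka and Burns \cite{BK}, \cite{BB}. Here the twist is governed by multiplication in the canonical ring, and it is large enough to force the difference to be constant. The ergodicity theorems of \cite{Mc} and \cite{CDF} are not used.

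\vskip 3pt
The paper is organized as follows. The intersection numbers that we need are computed in Section 1. The Hodge metric and its null directions are described in Section 2, and the twist of the foliation is determined in Section 3. Theorem \ref{rigid} is proved in Section 4. The last section contains the proofs of Theorems \ref{threshold}, \ref{main1} and \ref{main2}.

\section{Tautological classes on Grassmannians of the Hodge bundle}

We begin by fixing notation. We choose once and for all a variety $M$ as in the introduction; for its existence see for instance \cite{Lo}. We denote by $\pi:X\to M$ the Grassmann bundle, by $\pi^*\EE\to\calQ$ the universal quotient, and by $f:X\to\GG_{g,r}$ the moduli map. The variety $X$ is smooth and projective, of dimension
$$N:=3g-3+r(g-r).$$
As $f$ is surjective and generically finite, a class $\alpha\in N^1(\GG_{g,r})_{\RR}$ is nef, big or pseudoeffective if and only if $f^*\alpha$ is. We keep the names $\eta$ and $\lambda$ for the pull-backs to $X$, and we write $\lambda_g:=c_g(\EE)$. The pull-back of the boundary divisor $\Delta_0$ of the moduli stack is a non-zero effective divisor $D$ on $X$, of class $f^*\delta_0$.

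For $r\in\{1,2\}$ we set $\nu:=N-e$. Thus
$$(\nu,e)=(2g-1,\,2g-3)\ \mbox{ if } r=1,\qquad (\nu,e)=(4g-5,\,g-2)\ \mbox{ if } r=2,$$
and in both cases $e\geq 1$.

We use two standard identities in the rational cohomology of $\mm_g$:
\begin{equation}\label{mumford}
c(\EE)\,c(\EE^{\vee})=1\qquad\mbox{and}\qquad \lambda_g\cdot\delta_0=0.
\end{equation}
The first is due to Mumford \cite{Mum}. The second holds because the residue at the node gives a trivial quotient of the pull-back of $\EE$ to $\mm_{g-1,2}$.

\begin{prop}\label{numbers}
For $r\in\{1,2\}$ the following relations hold in $H^*(X,\QQ)$:
$$\eta^{\nu+1}=0\qquad\mbox{and}\qquad \eta^{\nu}\cdot D=0.$$
\end{prop}
\begin{proof}
We may compute on the bundle of complete flags of $\EE$. Let $x_1,\ldots,x_g$ be the Chern roots of $\EE$, the first $r$ of them being those of $\calQ$. Mumford's relation reads $\prod_i(1-x_i^2z^2)=1$. By (\ref{mumford}), the second assertion follows once we know that $\eta^{\nu}$ is divisible by $\lambda_g=x_1\cdots x_g$.

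From the identity
$$\frac{1}{1-x_1z}=(1+x_1z)\prod_{i\geq 2}(1-x_i^2z^2)$$
we find that $x_1^{2g}=0$ and that $x_1^{2g-1}$ is divisible by $\lambda_g$. This settles the case $r=1$.

Assume now $r=2$. For either choice of sign we have
$$\frac{1}{(1-x_1z)(1\mp x_2z)}=(1+x_1z)(1\pm x_2z)\prod_{i\geq 3}(1-x_i^2z^2).$$
The coefficient of $z^{2g-2}$ shows that $\lambda_g$ divides the two binary forms
$$\frac{x_1^{2g-1}-x_2^{2g-1}}{x_1-x_2}\qquad\mbox{and}\qquad\frac{x_1^{2g-1}+x_2^{2g-1}}{x_1+x_2}.$$
These are coprime of degree $2g-2$, so they generate all binary forms of degree $4g-5$. In particular $\lambda_g$ divides $(x_1+x_2)^{4g-5}$.

Next, $(1-x_1^2z^2)^{-1}(1-x_2^2z^2)^{-1}$ is a polynomial of degree at most $2g-4$ in $z$, hence $\sum_{i=0}^{g-1}x_1^{2i}x_2^{2g-2-2i}=0$. We multiply this relation by $x_1^{2g-2}$ and by $x_1^{2g-3}x_2$. Using $x_1^{2g}=0$ we get
$$x_1^{2g-2}x_2^{2g-2}=0\qquad\mbox{and}\qquad x_1^{2g-3}x_2^{2g-1}+x_1^{2g-1}x_2^{2g-3}=0.$$
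Every other monomial of degree $4g-4$ is divisible by $x_1^{2g}$ or by $x_2^{2g}$, and vanishes. Therefore $(x_1+x_2)^{4g-4}=0$.
\end{proof}

\section{The Hodge metric and its null directions}

Until further notice $r$ is any integer with $1\leq r<g$. Let $M^0\subset M$ be a dense Zariski open set over which the curves are smooth, non-hyperelliptic if $g\geq 3$, and the Kodaira-Spencer map is bijective. We set $X^0:=\pi^{-1}(M^0)$. At a point of $M^0$ corresponding to a curve $C$, we identify the tangent space with $H^0(C,K_C^{\otimes 2})^{\vee}$.

The Hodge metric $\|\omega\|^2=\frac i2\int_C\omega\wedge\ol{\omega}$ on $\EE$ induces a metric on $\det\calQ$ over $X^0$, whose Chern form we denote by $T_0$. For a point $x\in X^0$ lying over $C$, we let
$$U_x\subset H^0(C,K_C)$$
be the orthogonal complement of the kernel of $H^0(C,K_C)\to\calQ_x$. The map $x\mapsto U_x$ is a diffeomorphism from $X^0$ onto the Grassmann bundle of $r$-dimensional subspaces of $\EE_{|M^0}$. It is not holomorphic.

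\vskip 3pt
We compute $T_0$ in terms of periods. Locally on $M^0$ we choose a symplectic homology basis. Let $\tau$ be the period matrix and $Y:=\op{Im}\tau$. In the normalized basis of differentials the Hodge metric has matrix $Y$, and the dual metric has matrix $Y^{-1}$. The subspace $\calQ_x^{\vee}\subset H^0(C,K_C)^{\vee}=\CC^g$ is spanned by the columns of a $g\times r$ matrix $Z$ of rank $r$. We denote by $\widetilde X$ the complex manifold of pairs consisting of a point of the base and such a matrix. It is a principal $\op{GL}_r$-bundle over an open subset of $X^0$. With $dd^c=\frac{i}{2\pi}\p\pb$, the pull-back of $T_0$ to $\widetilde X$ equals $dd^c\log\det\psi$, where $\psi:=\tp\ol{Z}\,Y^{-1}Z$.

We introduce the matrix $V:=Y^{-1}Z$, and note that the columns of $\ol V$ form a basis of $U_x$. We also introduce two $g\times r$ matrices of $(1,0)$-forms on $\widetilde X$,
$$\theta:=dZ-\frac{1}{2i}\,d\tau\,V\qquad\mbox{and}\qquad \sigma:=\frac12\,d\tau\,\ol V.$$
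Since $\p Y=\frac1{2i}d\tau$ and $\pb Y=-\frac1{2i}d\ol\tau$, we have
\begin{equation}\label{dV}
\p V=Y^{-1}\theta\qquad\mbox{and}\qquad \pb V=-i\,Y^{-1}\ol\sigma.
\end{equation}
For a $g\times r$ matrix $A$ we write $|A|^2:=\tr(\tp\ol{A}\,Y^{-1}A)$. We let $A^{\perp}$ be the matrix obtained by projecting the columns of $A$ to the orthogonal complement of the columns of $Z$.

\begin{lm}\label{levi}
At a point of $\widetilde X$ where $\psi$ is the identity matrix, the Levi form of $\log\det\psi$ on a $(1,0)$-vector $\xi$ equals
$|\theta(\xi)^{\perp}|^2+|\sigma(\xi)|^2$. In particular $T_0$ is semipositive.
\end{lm}
\begin{proof}
Extend $\xi$ to a holomorphic vector field and abbreviate $\theta=\theta(\xi)$ and $\sigma=\sigma(\xi)$. From (\ref{dV}) we get $\xi\psi=\tp\ol{V}\theta$, as well as $\ol\xi\,\ol V=Y^{-1}\ol\theta$ and $\ol\xi\theta=\frac12\,d\tau(\xi)\,Y^{-1}\ol\sigma$. As $\tau$ is symmetric,
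$$\ol\xi\xi\psi=\tp\ol\theta\,Y^{-1}\theta+\tp\sigma\,Y^{-1}\ol\sigma.$$
At the given point we obtain
$$\ol\xi\xi\log\det\psi=\tr(\ol\xi\xi\psi)-\tr(\ol\xi\psi\cdot\xi\psi)=|\theta|^2+|\sigma|^2-\tr(\tp\ol\theta\,V\,\tp\ol V\theta).$$
The entries of $\tp\ol V\theta$ are the components of the columns of $\theta$ along the orthonormal columns of $Z$, which gives the formula. Every point of $X^0$ has a lift at which $\psi$ is the identity.
\end{proof}

We recall two results of Demailly. A real divisor class on a smooth projective variety is pseudoeffective if and only if it contains a closed positive current \cite{De1}. It is nef if it contains such a current all of whose Lelong numbers vanish \cite{De2}. The next statement is well known, compare \cite{Ma}.

\begin{lm}\label{extension}
The form $T_0$ extends to a closed positive current on $X$ in the class $\eta$, still denoted by $T_0$, all of whose Lelong numbers vanish. In particular $\eta$ is nef.
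\end{lm}
\begin{proof}
Near a point of $M$, choose a frame of $\EE$ and a local equation $s$ of the pull-back of the boundary. The eigenvalues of the Gram matrix of the frame lie between $c_1$ and $c_2(1+|\log|s||)$, for some constants $c_1,c_2>0$. Indeed, the lower bound is obtained by integrating away from the nodes, while a collar $xy=q$ contributes $O(|\log|q||)$. Hence the local weight $\varphi:=-\log\|\ell\|^2$ attached to a frame $\ell$ of $\det\calQ$ satisfies
$$-r\log\left(1+|\log|s||\right)-c_3\leq\varphi\leq c_3.$$
It is plurisubharmonic on $X^0$ by Lemma \ref{levi}, and being bounded above it has a plurisubharmonic extension to $X$. For every $a>0$ we have $\varphi\geq a\log|s|-O(1)$, so the Lelong numbers vanish.
\end{proof}

We fix a very ample divisor $H$ on $X$ such that $H+D$ is also very ample, together with a K\"ahler form $\gamma$ in the class of $H$.

\begin{lm}\label{mass}
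Let $T$ be a closed positive current in the class $\eta$ whose potentials are locally bounded on $X^0$. Then for $0\leq k<N$ we have
$$\int_{X^0}T\wedge T_0^{k}\wedge\gamma^{N-k-1}\leq\eta^{k+1}\cdot H^{N-k-1}.$$
\end{lm}
\begin{proof}
We use the monotonicity theorem \cite[Theorem 1.16]{BEGZ}. It implies that for $N$ closed positive $(1,1)$-currents with potentials locally bounded outside a proper analytic subset, the mass of their product outside this subset does not decrease when each current is replaced by a less singular positive current in the same class. For $a>0$ the class $\eta+aH$ contains a K\"ahler form, which is less singular than both $T+a\gamma$ and $T_0+a\gamma$. The integral is thus at most $(\eta+aH)^{k+1}\cdot H^{N-k-1}$, and we let $a\to 0$.
\end{proof}

We now interpret the null directions of $T_0$. The codifferential of the period map is, up to a non-zero constant, the multiplication $\Sym^2H^0(C,K_C)\to H^0(C,K_C^{\otimes 2})$. Thus, if $\xi$ is a $(1,0)$-vector on $\widetilde X$ with image $\xi_M$ in the tangent space of $M$, then $d\tau(\xi)$ is a fixed multiple of the bilinear form $(\omega,\omega')\mapsto\langle\xi_M,\omega\omega'\rangle$. It follows that
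\begin{equation}\label{dictionary}
\begin{aligned}
\sigma(\xi)=0\ &\Longleftrightarrow\ \xi_M\mbox{ annihilates } U_x\cdot H^0(C,K_C),\\
\tp\ol V\sigma(\xi)=0\ &\Longleftrightarrow\ \xi_M\mbox{ annihilates } U_x\cdot U_x.
\end{aligned}
\end{equation}

\begin{rem}\label{big}
For $r\geq 3$ there are in general no null directions. Choose general points $p_1,\ldots,p_g\in C$ and a basis $\omega_1,\ldots,\omega_g$ of $H^0(C,K_C)$ such that $\omega_i(p_j)=0$ for $i\neq j$. By Petri's analysis \cite[Chapter III]{ACGH},
$$\langle\omega_1,\omega_2\rangle\cdot H^0(C,K_C)=H^0\bigl(C,K_C^{\otimes 2}(-p_3-\cdots-p_g)\bigr).$$
If $U_x$ contains $\omega_1$, $\omega_2$ and $\omega_3+\cdots+\omega_g$, then $U_x\cdot H^0(C,K_C)=H^0(C,K_C^{\otimes 2})$, so $T_0$ is positive definite at $x$. Lemma \ref{mass} gives $\eta^N>0$, hence $\eta$ is big.
\end{rem}

From now on we assume that $r\in\{1,2\}$. For $r=1$ we set $X^*:=X^0$. For $r=2$ we let $X^*\subset X^0$ be the set of points for which the pencil $U_x$ is base point free. The diffeomorphism $x\mapsto U_x$ carries $X^*$ onto a dense Zariski open set, so $X^*$ is open, connected and of full measure. We collect the properties of the canonical ring that will be needed.

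\begin{lm}\label{ring}
Let $x\in X^*$ lie over the curve $C$, and set $F:=H^0(C,K_C)$.
\begin{enumerate}
\item $\dim(U_x\cdot F)=gr-\binom r2=3g-3-e$.
\item If $\omega\in F$ satisfies $\omega\cdot F\subset U_x\cdot F$, then $\omega\in U_x$.
\item As $U$ runs through a non-empty open set of $r$-dimensional subspaces of $F$, the spaces $U\cdot U$ have zero intersection.
\end{enumerate}
\end{lm}
\begin{proof}
Part (1) is clear for $r=1$, and is the base point free pencil trick for $r=2$.

We prove (2). If $U_x=\langle\omega_0\rangle$, then $\op{div}(\omega)\geq\op{div}(\omega_0)$ because $|K_C|$ has no base points, so $\omega\in U_x$. If $r=2$, the curve $C$ is not hyperelliptic. Its canonical ring $R$ is then generated in degree one and Gorenstein of dimension two, and a basis of $U_x$ is a regular sequence. The quotient $R/U_xR$ is an Artinian Gorenstein ring with Hilbert function $(1,g-2,g-2,1)$, whose socle lies in degree three. By assumption the class of $\omega$ belongs to the socle, hence it is zero.

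For (3), note that every element of $U\cdot U$ is a product of two elements of $U$, since $\dim U\leq 2$. A non-zero quadratic differential has only finitely many factors in $F$ up to scale. As $r<g$, a general $U$ contains none of them.
\end{proof}

We denote by $\widetilde X^*\subset\widetilde X$ the preimage of $X^*$. Let $\calS$ be the bundle of $(1,0)$-vectors tangent to the $\op{GL}_r$-orbits. These vectors satisfy $\sigma=0$ and $\theta=ZA$, with $A$ an arbitrary $r\times r$ matrix. We set
$$\calL:=\{\xi:\ \theta(\xi)=\sigma(\xi)=0\}.$$

\begin{prop}\label{kernel}
At every point of $\widetilde X^*$, the image of the map $(\theta,\sigma)$ consists of all pairs of $g\times r$ matrices $(\Theta,\Sigma)$ such that $\tp\ol V\Sigma$ is symmetric. The bundle $\calL$ is smooth of rank $e$, and projects isomorphically onto $\Ker T_0$. In particular $T_0$ has rank $\nu$ on $X^*$, and $\eta^{\nu}\cdot H^e>0$.
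\end{prop}
\begin{proof}
The map $\xi\mapsto(\theta(\xi),\xi_M)$ is an isomorphism, and $\sigma(\xi)$ depends only on $\xi_M$. The matrix $\tp\ol V\sigma=\frac12\,\tp\ol V d\tau\,\ol V$ is symmetric. The matrices $\Sigma$ with this property form a space of dimension $gr-\binom r2$, which equals the rank of $\sigma$ by (\ref{dictionary}) and Lemma \ref{ring}(1). This gives the image of $(\theta,\sigma)$ and the rank of $\calL$. By Lemma \ref{levi} and $\op{GL}_r$-invariance, the kernel of the pull-back of $T_0$ is $\calL\oplus\calS$. Finally $\eta^{\nu}\cdot H^e\geq\int_{X^0}T_0^{\nu}\wedge\gamma^e>0$ by Lemma \ref{mass}.
\end{proof}

\begin{rem}
By (\ref{dV}), the matrices $\ol V$ and $\tau\ol V$ are constant in the directions of $\calL$. Their entries are the periods of a basis of $U_x$. Thus $\Ker T_0$ is tangent to the loci along which the subspace $U_x\subset H^1(C,\CC)$ does not move. For $r=1$ these are the isoperiodic leaves.
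\end{rem}

\section{The twist of the isoperiodic foliation}

In this section we measure how far $\calL$ is from being a holomorphic subbundle. Let $\xi=\sum a_k\frac{\p}{\p z_k}$ be a smooth $(1,0)$-field written in holomorphic coordinates, and let $\zeta$ be another $(1,0)$-field. We set
$$\pb_{\zeta}\xi:=\sum_k\ol\zeta(a_k)\frac{\p}{\p z_k}.$$
This $(1,0)$-field does not depend on the coordinates. We also consider the subbundle
$$\calD:=\{\xi:\ \tp\ol V\sigma(\xi)=0\}$$
of the holomorphic tangent bundle of $\widetilde X^*$. It has constant rank by Proposition \ref{kernel}.

\begin{prop}\label{twist}
At every point of $\widetilde X^*$, the fiber of $\calD$ is spanned by $\calS$, by $\calL$, and by the vectors $\pb_{\zeta}\xi$, where $\xi$ is a local smooth section of $\calL$ and $\zeta$ is arbitrary.
\end{prop}
\begin{proof}
We apply $\ol\zeta$ to the equations $\theta(\xi)=0$ and $\sigma(\xi)=0$. The forms $dZ$ and $d\tau$ are holomorphic, so (\ref{dV}) yields
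\begin{equation}\label{twistformula}
\theta(\pb_{\zeta}\xi)=-\frac12\,d\tau(\xi)\,Y^{-1}\ol{\sigma(\zeta)},\qquad
\sigma(\pb_{\zeta}\xi)=-\frac12\,d\tau(\xi)\,Y^{-1}\ol{\theta(\zeta)}.
\end{equation}
We fix a point and first keep $\xi$ fixed. Since $\tp\ol VZ=\psi$ is invertible, we have a decomposition
\begin{equation}\label{splitting}
\CC^g=\op{Im}(Z)\oplus\Ker(\tp\ol V).
\end{equation}
The antilinear map $w\mapsto d\tau(\xi)\,Y^{-1}\ol w$ vanishes on the first summand, because $d\tau(\xi)\ol V=0$. It therefore maps the second summand onto the image of $d\tau(\xi)$. By Proposition \ref{kernel}, the columns of $\theta(\zeta)$ and of $\sigma(\zeta)$ can be chosen independently and arbitrarily in $\Ker(\tp\ol V)$. Hence, as $\zeta$ varies, the pair (\ref{twistformula}) runs through all pairs of matrices with columns in the image of $d\tau(\xi)$.

Next we vary $\xi$ in $\calL$. The matrices $d\tau(\xi)$ are symmetric, so the span of their images is the annihilator of their common kernel. By (\ref{dictionary}), the vector $\xi_M$ runs through the whole annihilator of $U_x\cdot H^0(C,K_C)$. A differential $\omega$ thus lies in the common kernel precisely when $\omega\cdot H^0(C,K_C)\subset U_x\cdot H^0(C,K_C)$. By Lemma \ref{ring}(2) this means that $\omega\in U_x$, so the images span $\Ker(\tp\ol V)$.

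We conclude that, under $(\theta,\sigma)$, the vectors $\pb_{\zeta}\xi$ span the space of pairs $(\Theta,\Sigma)$ with $\tp\ol V\Theta=\tp\ol V\Sigma=0$. The bundle $\calS$ contributes the pairs $(ZA,0)$. By (\ref{splitting}) we obtain all pairs with $\tp\ol V\Sigma=0$. Since $\calL$ is the kernel of $(\theta,\sigma)$, the proposition follows.
\end{proof}

\begin{cor}\label{local}
Let $v$ be a real locally integrable function on $X^*$. Assume that, in the sense of distributions,
$$\xi v=0\qquad\mbox{and}\qquad \p\pb v\,(\xi,\ol\zeta)=0$$
for all local smooth $(1,0)$-fields $\xi$ and $\zeta$ with $\xi$ in $\Ker T_0$. Then $v$ is constant almost everywhere.
\end{cor}
\begin{proof}
Both conditions are linear over smooth functions in $\xi$ and $\ol\zeta$. They therefore hold for the pull-back of $v$ to $\widetilde X^*$ and for every section $\xi=\sum a_k\frac{\p}{\p z_k}$ of $\calL\oplus\calS$. Applying $\ol\zeta$ to the first condition, we find
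$$0=\ol\zeta\Bigl(\sum_k a_k\frac{\p v}{\p z_k}\Bigr)=(\pb_{\zeta}\xi)\,v+\p\pb v\,(\xi,\ol\zeta)=(\pb_{\zeta}\xi)\,v.$$
By Proposition \ref{twist}, every smooth section of $\calD$ kills $v$. In view of (\ref{dictionary}), this means that on $X^*$ the function $v$ is killed by each $(1,0)$-field whose image in the tangent space of $M$ annihilates $U_x\cdot U_x$ at every point $x$.

Choose product coordinates $(y,p)$ near a point $(y_0,p_0)$ of $X^*$, with $y$ on $M$ and $p$ on the fiber. The fields tangent to the fibers kill $v$, and so do their conjugates since $v$ is real. Thus $v$ depends only on $y$. For each fixed $p$, it is then killed by the fields on $M$ annihilating $U_{(y,p)}\cdot U_{(y,p)}$. By Lemma \ref{ring}(3), for finitely many suitable values of $p$ these fields span the tangent space of $M$ at $y_0$, hence also nearby. So $v$ is locally constant, and we finish by recalling that $X^*$ is connected.
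\end{proof}

\section{The rigidity of the tautological class}

We now show that the vanishing of $\eta^{\nu+1}$ forces the hypotheses of Corollary \ref{local}.

\begin{lm}\label{null}
Let $T$ be a closed positive current in the class $\eta$ whose potentials are locally bounded on $X^0$. Then $T(\xi,\ol\zeta)=0$ on $X^*$ for all local smooth $(1,0)$-fields $\xi$ and $\zeta$ with $\xi$ in $\Ker T_0$.
\end{lm}
\begin{proof}
By Lemma \ref{mass} and Proposition \ref{numbers}, the positive measure $T\wedge T_0^{\nu}\wedge\gamma^{e-1}$ vanishes on $X^0$. On $X^*$ the form $T_0^{\nu}$ is a volume form on the quotient of the tangent bundle by $\Ker T_0$. Our measure is therefore a positive smooth multiple of the trace, with respect to $\gamma$, of the restriction of $T$ to $\Ker T_0$. The coefficients of $T$ form a positive semidefinite matrix of measures. Hence $T(\xi,\ol\xi)=0$, and then $T(\xi,\ol\zeta)=0$ by the Cauchy-Schwarz inequality.
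\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
In view of Lemma \ref{extension}, only uniqueness remains to be proved. Let $T$ be a closed positive current in the class $\eta$. We write $T=T_0+dd^cu$ with $u\in L^1(X)$. If $\varphi$ is a local weight of the Hodge metric, then $\varphi+u$ is plurisubharmonic. Our aim is to show that $u$ is constant.

Set $\chi(t):=\log(1+e^t)$, so that $0<\chi'<1$ and $\chi''>0$. We define $v:=\chi(u)$ and $w:=\chi(v)$. The functions
$$\varphi+v=\log\left(e^{\varphi}+e^{\varphi+u}\right)\qquad\mbox{and}\qquad\varphi+w=\log\left(2e^{\varphi}+e^{\varphi+u}\right)$$
are plurisubharmonic, and they are locally bounded on $X^0$. Lemma \ref{null} thus applies to both $T_1:=T_0+dd^cv$ and $T_2:=T_0+dd^cw$. Let $\xi$ be a local section of $\Ker T_0$ on $X^*$. From the statement for $T_1$ we get
\begin{equation}\label{second}
\p\pb v\,(\xi,\ol\zeta)=0\qquad\mbox{for all }\zeta.
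\end{equation}

We use $T_2$ to show that $\xi v=0$. On a small coordinate ball, let $\rho_j$ be a sequence of mollifiers and set $v_j:=(\varphi+v)*\rho_j-\varphi$. These functions are smooth and uniformly bounded, they converge to $v$ in $L^1$, and they satisfy $T_0+dd^cv_j\geq 0$. We compute
$$
\begin{aligned}
T_0+dd^c\chi(v_j)&=\bigl(1-\chi'(v_j)\bigr)T_0+\chi'(v_j)\bigl(T_0+dd^cv_j\bigr)+\chi''(v_j)\,\frac{i}{2\pi}\,\p v_j\wedge\pb v_j\\
&\geq a\,i\,\p v_j\wedge\pb v_j,
\end{aligned}
$$
with $a>0$ independent of $j$. The left side converges weakly to $T_2$, and $T_2(\xi,\ol\xi)=0$. Evaluating the inequality on $(\xi,\ol\xi)$, we find that $\xi v_j\to 0$ in $L^2_{\mathrm{loc}}$. Hence $\xi v=0$.

Together with (\ref{second}), this allows us to apply Corollary \ref{local}. The function $v$ is constant almost everywhere on $X^*$, and so is $u$ because $\chi$ is injective. Since $X^*$ has full measure, $T=T_0$.
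\end{proof}

\begin{cor}\label{face}
Let $r\in\{1,2\}$ and $g>r$.
\begin{enumerate}
\item If $E$ is a non-zero effective $\RR$-divisor on $\GG_{g,r}$, then $\eta-E$ is not pseudoeffective.
\item The class $\eta$ spans an extremal ray of $\Eff(\GG_{g,r})$.
\end{enumerate}
\end{cor}
\begin{proof}
If $T'$ were a closed positive current in the class $f^*(\eta-E)$, then $T'+[f^*E]=T_0$ by Theorem \ref{rigid}. This is impossible, as $T_0$ has no positive Lelong number.

For (2), suppose that $\eta=\alpha+\beta$ with $\alpha$ and $\beta$ pseudoeffective. Positive currents in $f^*\alpha$ and $f^*\beta$ add up to $T_0$, so their Lelong numbers vanish. It follows that $\alpha$ and $\beta$ are nef. We write $\alpha=a\eta+\alpha_0$, with $\alpha_0$ pulled back from $\mm_g$.

The one-dimensional boundary strata span $N_1(\mm_g)_{\RR}$, see \cite{GKM}. Each of them is obtained by attaching fixed curves either to a moving $4$-pointed rational curve or to a moving elliptic tail. On the first kind of family $\EE$ is trivial, being an extension of trivial bundles over $\PP^1$. On the second kind it has a trivial summand of rank $g-1\geq r$. Hence each stratum is the image of a curve $B\subset\GG_{g,r}$ with $\eta\cdot B=0$. By nefness $\alpha\cdot B=0$, that is, $\alpha_0\cdot B=0$. We conclude that $\alpha_0=0$.
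\end{proof}

\section{The effective cone near the tautological ray}

It remains to construct divisors close to $\eta$ which vanish to high order along $\Delta_0$. We use the following form of Tai's count \cite{Tai}, compare \cite[Lemma 2.3]{BG}.

\begin{lm}\label{tai}
For an ample $\QQ$-divisor $A$ on $X$ and a rational number $t>0$ we have
$$\vol(A-tD)\geq A^N-Nt\,(A+tH)^{N-1}\cdot D.$$
\end{lm}
\begin{proof}
Let $k$ be large and divisible. Filtering by the order of vanishing along $D$, we get
$$h^0(X,kA-ktD)\geq h^0(X,kA)-\sum_{i=0}^{kt-1}h^0\bigl(D,\calO_D(kA-iD)\bigr).$$
The divisor $ktH+iD=(kt-i)H+i(H+D)$ is very ample, so it has a section which is not a zero divisor on $D$. Each term of the sum is therefore at most
$$h^0\bigl(D,\calO_D(kA+ktH)\bigr)=\frac{k^{N-1}}{(N-1)!}\,(A+tH)^{N-1}\cdot D+O(k^{N-2}).$$
We divide by $k^N/N!$ and let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{threshold}]
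Since $\eta$ and $\lambda$ are nef, $t(\ep)\geq 0$. Suppose that $t(\ep_n)\geq t_0>0$ along a sequence $\ep_n\to 0$. The pseudoeffective cone is closed and contains $\delta_0$, so it contains $\eta-t_0\delta_0$. This contradicts Corollary \ref{face}(1), hence $t(\ep)\to 0$.

For the lower bound we set $a:=\eta^{\nu}\cdot H^e$, which is positive by Proposition \ref{kernel}, and $b:=(\eta+H)^{N-1}\cdot D$. As $\eta$ is nef, $(\eta+sH)^N\geq as^e$ for $s>0$. By Proposition \ref{numbers}, each non-zero term in the expansion of $(\eta+xH)^{N-1}\cdot D$ contains $H$ to a power at least $(N-1)-(\nu-1)=e$. Thus
$$(\eta+xH)^{N-1}\cdot D\leq b\,x^e\qquad\mbox{for }0\leq x\leq 1.$$
For $0<s\leq t\leq\frac12$, Lemma \ref{tai} and the continuity of the volume give
$$\vol(\eta+sH-tD)\geq as^e-2^eNb\,t^{e+1}.$$
We choose $c_1>0$ with $2^eNb\,c_1^{e+1}<a$. Then $\eta+sH-c_1s^{e/(e+1)}D$ is big for all small $s>0$.

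The class $\lambda$ is big on $M$, while $\eta$ is nef and ample on the fibers of $\pi$. Hence $\eta+\lambda$ is big on $X$, and $m(\eta+\lambda)-H$ is effective for some $m>0$. It follows that
$$(1+ms)\,\eta+ms\,\lambda-c_1s^{e/(e+1)}\delta_0$$
is big on $\GG_{g,r}$ for all small $s>0$. We divide by $1+ms$ and set $\ep:=ms/(1+ms)$, which proves the claim with a suitable $c>0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
By Corollary \ref{face}, the ray spanned by $\eta$ is extremal and contains no non-zero effective divisor. We consider the projection
$$q:N^1(\GG_{g,r})_{\RR}\longrightarrow N^1(\GG_{g,r})_{\RR}/\RR\eta$$
and claim that the image of $\Eff(\GG_{g,r})$ is not closed. This image contains the classes $q\bigl(\frac{\ep}{t(\ep)}\lambda-\delta_0\bigr)$, which converge to $q(-\delta_0)$ by Theorem \ref{threshold}. If it contained the limit, then $a\eta-\delta_0$ would be pseudoeffective for some $a\in\RR$, hence for all large $a$. This is excluded by Corollary \ref{face}(1).

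Suppose now that the ray of $\eta$ is not a limit of other extremal rays. Choose a compact affine slice $P$ of the cone passing through $\eta$, and let $P'$ be the closure of the set of extreme points of $P$ other than $\eta$. Then $\eta\notin P'$. Since $\eta$ is an extreme point of $P$, it does not lie in the compact convex hull of $P'$. The cone $\Gamma$ over this convex hull is thus closed and meets $\RR\eta$ only at the origin, so $q(\Gamma)$ is closed. On the other hand $\Eff(\GG_{g,r})=\RR_{\geq 0}\,\eta+\Gamma$, so that $q(\Gamma)$ is the image of the whole pseudoeffective cone. This contradicts the claim. The cone therefore has infinitely many extremal rays accumulating at $\eta$, and in particular it is not polyhedral.
\end{proof}

\begin{rem}
If a normal projective variety admits a surjective morphism to $\PP_g$, then $\Eff(\PP_g)$ is a linear slice of its pseudoeffective cone, which consequently is not polyhedral either. This applies to the bundle of complete flags of $\EE$, and to the pull-back of $\PP_g$ to the moduli spaces of stable spin curves or Prym curves.
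\end{rem}

\begin{thebibliography}{ACGH}

\bibitem[ACGH]{ACGH} E. Arbarello, M. Cornalba, P. Griffiths and J. Harris, \emph{Geometry of algebraic curves I}, Grundlehren der math. Wiss. 267, Springer, 1985.

\bibitem[BG]{BG} B. Bakker and S. Grushevsky, \emph{The asymptotic slopes of $\overline{\mathcal M}_g$ and $\overline{\mathcal A}_g$}, arXiv:2612.02343.

\bibitem[BB]{BB} E. Bedford and D. Burns, \emph{Holomorphic mapping of annuli in $\mathbf C^n$ and the associated extremal function}, Ann. Scuola Norm. Sup. Pisa \textbf{6} (1979), 381--414.

\bibitem[BK]{BK} E. Bedford and M. Kalka, \emph{Foliations and complex Monge-Amp\`ere equations}, Comm. Pure Appl. Math. \textbf{30} (1977), 543--571.

\bibitem[BEGZ]{BEGZ} S. Boucksom, P. Eyssidieux, V. Guedj and A. Zeriahi, \emph{Monge-Amp\`ere equations in big cohomology classes}, Acta Math. \textbf{205} (2010), 199--262.

\bibitem[CDF]{CDF} G. Calsamiglia, B. Deroin and S. Francaviglia, \emph{A transfer principle: from periods to isoperiodic foliations}, Geom. Funct. Anal. \textbf{33} (2023), 57--169.

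\bibitem[Ca]{Ca} S. Cantat, \emph{Dynamique des automorphismes des surfaces $K3$}, Acta Math. \textbf{187} (2001), 1--57.

\bibitem[CLTU]{CLTU} A.-M. Castravet, A. Laface, J. Tevelev and L. Ugaglia, \emph{Blown-up toric surfaces with non-polyhedral effective cone}, J. Reine Angew. Math. \textbf{800} (2023), 1--44.

\bibitem[Ch]{Ch} D. Chen, \emph{Strata of abelian differentials and the Teichm\"uller dynamics}, J. Mod. Dyn. \textbf{7} (2013), 135--152.

\bibitem[CC]{CC} D. Chen and I. Coskun, \emph{Extremal effective divisors on $\overline{\mathcal M}_{1,n}$}, Math. Ann. \textbf{359} (2014), 891--908.

\bibitem[De1]{De1} J.-P. Demailly, \emph{Singular Hermitian metrics on positive line bundles}, in: Complex algebraic varieties (Bayreuth, 1990), Lecture Notes in Math. 1507, Springer, 1992, 87--104.

\bibitem[De2]{De2} J.-P. Demailly, \emph{Regularization of closed positive currents and intersection theory}, J. Algebraic Geom. \textbf{1} (1992), 361--409.

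\bibitem[vdG]{vdG} G. van der Geer, \emph{Siegel modular forms and their applications}, in: The 1-2-3 of modular forms, Springer, 2008, 181--245.

\bibitem[GK]{GK} G. van der Geer and A. Kouvidakis, \emph{Effective divisors on projectivized Hodge bundles and modular forms}, Math. Nachr. \textbf{297} (2024).

\bibitem[Gh]{Gh} I. Gheorghita, \emph{Effective divisors in the projectivized Hodge bundle}, arXiv preprint, 2018.

\bibitem[GKM]{GKM} A. Gibney, S. Keel and I. Morrison, \emph{Towards the ample cone of $\overline M_{g,n}$}, J. Amer. Math. Soc. \textbf{15} (2002), 273--294.

\bibitem[KZ]{KZ} D. Korotkin and P. Zograf, \emph{Tau function and moduli of differentials}, Math. Res. Lett. \textbf{18} (2011), 447--458.

\bibitem[Lo]{Lo} E. Looijenga, \emph{Smooth Deligne-Mumford compactifications by means of Prym level structures}, J. Algebraic Geom. \textbf{3} (1994), 283--293.

\bibitem[Ma]{Ma} H. Masur, \emph{The extension of the Weil-Petersson metric to the boundary of Teichm\"uller space}, Duke Math. J. \textbf{43} (1976), 623--635.

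\bibitem[Mc]{Mc} C. McMullen, \emph{Moduli spaces of isoperiodic forms on Riemann surfaces}, Duke Math. J. \textbf{163} (2014), 2271--2323.

\bibitem[Mul]{Mul} S. Mullane, \emph{Non-polyhedral effective cones from the moduli space of pointed curves}, Trans. Amer. Math. Soc. \textbf{374} (2021), 6397--6415.

\bibitem[Mum]{Mum} D. Mumford, \emph{Towards an enumerative geometry of the moduli space of curves}, in: Arithmetic and geometry II, Progr. Math. 36, Birkh\"auser, 1983, 271--328.

\bibitem[Pa]{Pa} R. Pandharipande, \emph{Descendent bounds for effective divisors on $\overline M_g$}, J. Algebraic Geom. \textbf{21} (2012), 299--303.

\bibitem[SSV]{SSV} N. Sibony, A. Soldatenkov and M. Verbitsky, \emph{Rigid currents on compact hyperk\"ahler manifolds}, arXiv preprint, 2023.

\bibitem[Tai]{Tai} Y.-S. Tai, \emph{On the Kodaira dimension of the moduli space of abelian varieties}, Invent. Math. \textbf{68} (1982), 425--439.

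\end{thebibliography}

\end{document}
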